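# A short proof of the Basor–Ehrhardt formula for Bessel determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Szegő–Akhiezer–Kac formula of Basor and Ehrhardt for truncated Bessel operators, for all orders $\nu>-1$ and complex symbols of any size. A one-line differentiation shows that the normalized determinant converges whenever the operators and their adjoints converge strongly and a single Hilbert–Schmidt norm converges to its natural limit. For Bessel operators both conditions follow from the Riemann–Lebesgue lemma. The symbol is never differentiated, so the proof also replaces the original piecewise $C^2$ hypothesis by an $H^{1/2}$ condition.

## 1. The result

Fix $\nu>-1$ and put $f(u)=\sqrt u\,J_\nu(u)$. The Hankel transform
$$(H\varphi)(x)=\int_0^\infty f(xt)\varphi(t)\,dt$$
is self-adjoint and unitary on $L^2(\mathbb R_+)$ [11]. Let $M_c$ denote multiplication by $c$, and let $P_\tau$ be multiplication by $1_{(0,\tau)}$. For a complex-valued $c\in L^1\cap L^\infty(\mathbb R_+)$, the Bessel operator and its truncation are
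$$B(c)=HM_cH,\qquad B_\tau(c)=P_\tau B(c)P_\tau .$$
The kernel of $B(c)$ is
$$K_c(x,y)=\int_0^\infty f(xt)f(yt)\,c(t)\,dt=\int_0^\infty t\sqrt{xy}\,J_\nu(xt)J_\nu(yt)\,c(t)\,dt .$$
We extend symbols evenly to $\mathbb R$ and write
$$\hat c(x)=\frac1\pi\int_0^\infty\cos(xt)\,c(t)\,dt,\qquad N(c)=\int_{\mathbb R}|x|\,|\hat c(x)|^2\,dx .$$

**Theorem.** *Let $\nu>-1$ and $b\in L^1\cap L^\infty(\mathbb R_+)$. Suppose that $b(0)=\lim_{t\downarrow0}b(t)$ exists and that $N(b)<\infty$. Then, as $\tau\to\infty$,*
$$\det\bigl(I+B_\tau(e^b-1)\bigr)\sim\exp\Bigl(\tau\hat b(0)-\frac\nu2\,b(0)+\frac12\int_0^\infty x\,\hat b(x)^2\,dx\Bigr).\tag{1}$$

### Previous results

Basor [1] proved (1) under restrictive assumptions, including $\|e^b-1\|_{L^\infty}<1$. Basor and Ehrhardt [2, Theorem 1.1] proved it for all $b\in L^1\cap L^\infty(\mathbb R_+)$ such that

- $b$ is continuous and piecewise $C^2$ on $[0,\infty)$, with finitely many pieces, and tends to $0$ at infinity;
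- $(1+t)^{-1/2}b'$ and $b''$ are integrable.

**Their theorem is a special case of ours.** Under their hypotheses, the second distributional derivative of the even extension of $b$ is an integrable function plus finitely many point masses. Hence $(1+x^2)\hat b(x)$ is bounded, and $N(b)<\infty$.

The proof in [2] has three main parts besides a trace computation.

1. Lengthy kernel estimates show that $B(b)$ differs from the Wiener–Hopf operator with symbol $b$ by a Hilbert–Schmidt operator.
2. Banach algebras of symbols, operators and operator sequences give convergence of a normalized determinant.
3. The limit is evaluated using Ehrhardt's generalization [5] of Pincus' formula and an approximation argument in further Banach algebras.

More recently, Gorbunov [6] obtained an exact formula for the remainder in (1), and the rate $O(\tau^{-1/2})$, for smoother symbols. His argument strengthens the kernel estimates of [2] and uses the theorem of [2] to identify the constant. I know of no independent proof of that theorem in the literature.

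### What is new

The proof below needs neither the Hilbert–Schmidt comparison with Wiener–Hopf operators nor the Banach algebras. They are replaced by a convergence criterion (Lemma 1) and two applications of the Riemann–Lebesgue lemma (Lemmas 3 and 4). No Szegő-type theorem, Pincus-type formula or lemma of [2] is assumed.

The hypotheses are also weaker. Apart from boundedness, they ask only that $b(0)$ exist and that the two integrals in the exponent of (1) converge absolutely. For example, $b(t)=e^{-\sqrt t}$ is now allowed. We do not obtain a rate of convergence.

Several ideas are borrowed. The normalization of the determinant comes from [2, 4]. Viewing the operator from the truncation point is the method of right limits, used by Breuer and Duits [3] for banded matrices. The value in Lemma 2 is known from [2], and its proof rederives the case of [5] that we need. Lemma 5 adapts the trace computation of [1, 2] to non-differentiable symbols. For related elementary arguments in other settings, see Otte [9, Proposition 4.1] and Klich and Rajagopal [8].

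## 2. Standard facts

**Bessel functions** [7, 12]. Put
$$g(u)=\sqrt u\,J_{\nu+1}(u),\qquad \mu=\nu+\tfrac12>-\tfrac12,\qquad \alpha=\tfrac{\pi}{2}\mu .$$
The recurrence relations and the leading asymptotics read
$$f'=\frac\mu uf-g,\qquad g'=f-\frac\mu ug,\tag{2}$$
$$f(u)=O(u^\mu),\qquad g(u)=O(u^{\mu+1})\qquad(u\to0),\tag{3}$$
$$f(u)=\sqrt{\tfrac2\pi}\cos(u-\alpha)+O(u^{-1}),\qquad g(u)=\sqrt{\tfrac2\pi}\sin(u-\alpha)+O(u^{-1})\qquad(u\to\infty).\tag{4}$$
We use one classical improper integral [7, 6.512.3]:
$$\int_0^\infty f(u)g(u)\,\frac{du}u=\int_0^\infty J_\nu(u)J_{\nu+1}(u)\,du=\frac12 .\tag{5}$$
By (3) and (4), the function
$$\sigma(u)=\int_0^1f(xu)^2\,dx=\frac1u\int_0^uf(v)^2\,dv$$
is integrable on $(0,1)$ and bounded on $[1,\infty)$.

**Plancherel's theorem** gives
$$\int_{\mathbb R}|b(t+h)-b(t)|^2\,dt=2\pi\int_{\mathbb R}|e^{ihx}-1|^2\,|\hat b(x)|^2\,dx .\tag{6}$$
Divide by $h^2$ and integrate over $h$, using $\int_{\mathbb R}|e^{ihx}-1|^2h^{-2}\,dh=2\pi|x|$. Since $b$ is even, the result is
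$$N(b)=\frac1{2\pi^2}\iint_{\mathbb R_+^2}|b(s)-b(t)|^2\Bigl(\frac1{(s-t)^2}+\frac1{(s+t)^2}\Bigr)\,ds\,dt .\tag{7}$$

**Operators** [10]. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, so that $\|ST\|_1\le\|S\|_2\|T\|_2$. The Fredholm determinant is multiplicative and continuous in trace norm, and $\det e^T=e^{\operatorname{tr}T}$ for trace class $T$. If $F(\lambda)$ is invertible and $F(\lambda)-I$ is $C^1$ in trace norm, then $(\det F)'=\det F\cdot\operatorname{tr}(F^{-1}F')$.

We say that $X_n\to X$ *$\ast$-strongly* if $X_n\to X$ and $X_n^*\to X^*$ strongly. Such sequences are bounded, so this convergence passes to products and exponentials. If $X_n\to X$ and $Y_n\to Y$ $\ast$-strongly, and $T_n\to T$ in the Hilbert–Schmidt class, then
$$\|X_nT_nY_n-XTY\|_2\to0 .\tag{8}$$
This is clear when $T_n=T$ has finite rank, and follows in general by approximation.

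Finally, differentiating $e^{(\lambda-u)Y}Xe^{uY}$ in $u$ gives Duhamel's formula
$$[X,e^{\lambda Y}]=\int_0^\lambda e^{(\lambda-u)Y}[X,Y]\,e^{uY}\,du .\tag{9}$$

## 3. A normalized determinant

On $L^2(\mathbb R)$, let $P$ be multiplication by $1_{(0,\infty)}$ and let $Q=I-P$. For a bounded operator $A$ with $\|[P,A]\|_2<\infty$, put
$$F_A(\lambda)=(Q+Pe^{\lambda A}P)\,e^{-\lambda PAP},\qquad E(A)=\det F_A(1).$$

**Lemma 1.** *The function $F_A(\lambda)-I$ is trace class and $C^1$ in trace norm, so $E(A)$ is defined. If $A_n\to A$ $\ast$-strongly and $\|[P,A_n]\|_2\to\|[P,A]\|_2<\infty$, then $E(A_n)\to E(A)$.*

*Proof.* We have $F_A(0)=I$ and
$$F_A'(\lambda)=Pe^{\lambda A}QAP\,e^{-\lambda PAP}=-[P,e^{\lambda A}]\,Q\,[P,A]\,e^{-\lambda PAP}.$$
By (9),
$$F_A'(\lambda)=-\int_0^\lambda\Bigl(e^{(\lambda-u)A}[P,A]\,e^{uA}\Bigr)\Bigl(Q\,[P,A]\,e^{-\lambda PAP}\Bigr)\,du .\tag{10}$$
Both factors are continuous in $(u,\lambda)$ in Hilbert–Schmidt norm. This proves the first assertion.

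The operators $[P,A_n]$ converge strongly to $[P,A]$ and are eventually bounded in Hilbert–Schmidt norm. Testing against finite-rank operators shows that they converge weakly in the Hilbert space of Hilbert–Schmidt operators. Their norms converge to the norm of the limit, so $\|[P,A_n]-[P,A]\|_2\to0$.

By (8), each factor in (10), formed with $A_n$, converges in Hilbert–Schmidt norm to the corresponding factor for $A$. These norms are bounded uniformly for $0\le u\le\lambda\le1$. Integrating (10) over $\lambda\in[0,1]$ and using dominated convergence gives $\|F_{A_n}(1)-F_A(1)\|_1\to0$. ∎

For a symbol $c$, let $C(c)$ be the Fourier multiplier by $c$ on $L^2(\mathbb R)$, that is, convolution with $\hat c$. The commutator $[P,C(c)]$ has kernel $(1_{x>0}-1_{y>0})\,\hat c(x-y)$. Therefore
$$\|[P,C(c)]\|_2^2=N(c).\tag{11}$$

**Lemma 2.** *If $b\in L^1\cap L^\infty$ and $N(b)<\infty$, then*
$$E(C(b))=\exp\Bigl(\frac12\int_0^\infty x\,\hat b(x)^2\,dx\Bigr).$$

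*Proof.* Suppose first that $\hat b\in L^1$, as is the case under the hypotheses of [2]. Write $C=C(b)=C_++C_-$, where $C_\pm$ is convolution with $\hat b\,1_{\pm x>0}$. These operators are bounded, they commute, and $QC_+P=PC_-Q=0$. Put
$$X=PC_-P=PC_-,\qquad Y=PC_+P=C_+P .$$
Then $Q+Pe^{\lambda C}P=Q+Pe^{\lambda C_-}e^{\lambda C_+}P=e^{\lambda X}e^{\lambda Y}$. Also
$$[X,Y]=PC_+C_-P-PC_+PC_-P=(PCQ)(QCP).$$
By (11) this is a product of two Hilbert–Schmidt operators, and
$$\operatorname{tr}[X,Y]=\int_{x>0}\int_{y<0}\hat b(x-y)^2\,dy\,dx=\int_0^\infty x\,\hat b(x)^2\,dx .$$
The operator $F=F_C(\lambda)=e^{\lambda X}e^{\lambda Y}e^{-\lambda(X+Y)}$ is invertible, and $F'=e^{\lambda X}[X,e^{\lambda Y}]\,e^{-\lambda(X+Y)}$. By (9) and the similarity invariance of the trace,
$$\operatorname{tr}(F^{-1}F')=\operatorname{tr}\bigl(e^{-\lambda Y}[X,e^{\lambda Y}]\bigr)=\int_0^\lambda\operatorname{tr}\bigl(e^{-uY}[X,Y]e^{uY}\bigr)\,du=\lambda\operatorname{tr}[X,Y].$$
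Hence $E(C)=\exp(\frac12\operatorname{tr}[X,Y])$, as claimed.

In general, apply this to the Poisson means $b_n$ of $b$, given by $\hat b_n(x)=e^{-|x|/n}\hat b(x)$. They converge to $b$ boundedly and almost everywhere, so $C(b_n)\to C(b)$ $\ast$-strongly. By dominated convergence, $N(b_n)\to N(b)$ and $\int_0^\infty x\hat b_n^2\,dx\to\int_0^\infty x\hat b^2\,dx$. Lemma 1 and (11) finish the proof. ∎

## 4. The Bessel operator seen from the truncation point

From now on $b$ satisfies the hypotheses of the Theorem. Define an isometry $U_\tau:L^2(\mathbb R_+)\to L^2(\mathbb R)$ by $(U_\tau\varphi)(x)=\varphi(\tau-x)$ for $x<\tau$, and $(U_\tau\varphi)(x)=0$ otherwise. It satisfies $PU_\tau=U_\tau P_\tau$. We check the two conditions of Lemma 1 for
$$A_\tau=U_\tau B(b)U_\tau^* .$$

**Lemma 3.** *$A_\tau\to C(b)$ $\ast$-strongly as $\tau\to\infty$.*

*Proof.* By (3) and (4), $f(u)=\sqrt{2/\pi}\cos(u-\alpha)+r(u)$ with $r\in L^2(\mathbb R_+)$. Let $c\in L^1\cap L^\infty$. Then $\int_0^\infty r(xt)^2|c(t)|\,dt=O(1/x)$. By the Cauchy–Schwarz inequality for the finite measure $|c(t)|\,dt$, we get, for $x,y\ge1$,
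$$K_c(x,y)=\hat c(x-y)+\frac1\pi\int_0^\infty\cos\bigl((x+y)t-2\alpha\bigr)c(t)\,dt+O(x^{-1/2}+y^{-1/2}).$$
By the Riemann–Lebesgue lemma, $K_c(\tau-x,\tau-y)\to\hat c(x-y)$ uniformly for $x,y$ in bounded sets. The operators $U_\tau B(c)U_\tau^*$ are uniformly bounded, so they converge weakly to $C(c)$.

Apply this with $c=b$ and with $c=|b|^2$. Since $A_\tau^*A_\tau=U_\tau B(|b|^2)U_\tau^*$, for every $\varphi$ we have $A_\tau\varphi\to C(b)\varphi$ weakly and $\|A_\tau\varphi\|\to\|C(b)\varphi\|$. Thus $A_\tau\to C(b)$ strongly. Replacing $b$ by $\bar b$ gives the same for the adjoints. ∎

**Lemma 4.** *$\|[P,A_\tau]\|_2^2$ is finite and tends to $N(b)$ as $\tau\to\infty$.*

*Proof.* Let $\Pi_\tau=HP_\tau H$. Its kernel is
$$\Pi_\tau(s,t)=\int_0^\tau f(xs)f(xt)\,dx=\tau\,\Pi_1(\tau s,\tau t).$$
Since $[P,A_\tau]=U_\tau H[\Pi_\tau,M_b]HU_\tau^*$, we have
$$\|[P,A_\tau]\|_2^2=\iint_{\mathbb R_+^2}D(s,t)\,\Pi_\tau(s,t)^2\,ds\,dt,\qquad D(s,t)=|b(s)-b(t)|^2 .$$
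We split the domain into $\Omega_\tau=(1/\tau,\infty)^2$ and its complement.

By symmetry and scaling, the complement contributes at most
$$2\int_0^1\!\int_0^\infty D(u/\tau,v/\tau)\,\Pi_1(u,v)^2\,dv\,du .$$
As $H$ is unitary, $\int_0^\infty\Pi_1(u,v)^2\,dv=\sigma(u)$, which is integrable on $(0,1)$. The factor $D(u/\tau,v/\tau)$ is bounded and tends to $0$ pointwise. So this contribution is finite and tends to $0$.

To treat $\Omega_\tau$, note that (2) gives
$$\partial_x\bigl(s\,g(xs)f(xt)-t\,f(xs)g(xt)\bigr)=(s^2-t^2)f(xs)f(xt).$$
Integrating over $(0,\tau)$ and using (3) yields Lommel's formula in the form
$$\Pi_\tau(s,t)=\frac{g(\tau s)f(\tau t)-f(\tau s)g(\tau t)}{2(s-t)}+\frac{g(\tau s)f(\tau t)+f(\tau s)g(\tau t)}{2(s+t)} .$$
Replacing $f$ and $g$ by their leading terms in (4) turns this into
$$L_\tau(s,t)=\frac{\sin(\tau(s-t))}{\pi(s-t)}+\frac{\sin(\tau(s+t)-2\alpha)}{\pi(s+t)} .$$
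The difference $1_{\Omega_\tau}\Pi_\tau^2-L_\tau^2$ tends to $0$ for $s\ne t$. It is $O((s-t)^{-2})$ uniformly in $\tau$, because $f$ and $g$ are bounded on $[1,\infty)$. By (7), $D(s,t)(s-t)^{-2}$ is integrable. So the contribution of $\Omega_\tau$ is finite, and by dominated convergence it equals $\iint_{\mathbb R_+^2}DL_\tau^2+o(1)$.

Finally,
$$L_\tau^2=\frac{1-\cos(2\tau(s-t))}{2\pi^2(s-t)^2}+\frac{1-\cos(2\tau(s+t)-4\alpha)}{2\pi^2(s+t)^2}+\frac{\cos(2\tau t-2\alpha)-\cos(2\tau s-2\alpha)}{\pi^2(s^2-t^2)} .$$
Each denominator is at least $(s-t)^2$ in absolute value, so its reciprocal is integrable against $D$. By the Riemann–Lebesgue lemma, every cosine term contributes $o(1)$ to $\iint DL_\tau^2$. What remains is the right side of (7). ∎

## 5. The trace

**Lemma 5.** *For every $c\in L^1\cap L^\infty$, the operator $B_\tau(c)$ is trace class. Moreover,*
$$\operatorname{tr}B_\tau(b)=\tau\hat b(0)-\frac\nu2\,b(0)+o(1)\qquad(\tau\to\infty).$$

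*Proof.* Choose a measurable square root of $c$. Then $B_\tau(c)=(P_\tau HM_{\sqrt c})(M_{\sqrt c}HP_\tau)$. Each factor has squared Hilbert–Schmidt norm
$$\int_0^\infty\!\!\int_0^\tau f(xt)^2|c(t)|\,dx\,dt=\int_0^\infty|c(u/\tau)|\,\sigma(u)\,du<\infty .$$
So $B_\tau(c)$ is trace class, and its trace is the same integral without absolute values. With $\rho=\sigma-1/\pi$, this gives
$$\operatorname{tr}B_\tau(b)-\tau\hat b(0)=\int_0^\infty b(u/\tau)\,\rho(u)\,du .\tag{12}$$

*The function $\rho$.* Put $S=u(f^2+g^2)-2\mu fg$. From (2),
$$(fg)'=f^2-g^2,\qquad S'=f^2+g^2,\qquad (S/u)'=2\mu fg/u^2 .$$
Both $S$ and $fg$ vanish at $0$ by (3). The first two identities therefore give
$$\sigma=\frac{S+fg}{2u}=\frac{S'}2-\nu\,\frac{fg}u .\tag{13}$$
By (4), $fg=\pi^{-1}\sin(2u-2\alpha)+O(1/u)$ and $S/u\to2/\pi$. Integrate the third identity over $(u,\infty)$, treating the sine term by parts. This gives $S/u=2/\pi+O(u^{-2})$. The two expressions in (13), together with (5), now show that
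$$\rho(u)=\frac{\sin(2u-2\alpha)}{2\pi u}+O(u^{-2})\quad(u\to\infty),\qquad \lim_{R\to\infty}\int_0^R\rho(u)\,du=-\frac\nu2 .\tag{14}$$

*The limit in (12).* We cancel the oscillating term by a shift of half a period. Put $h=\pi/2$, extend $\rho$ by zero to $u\le0$, and set
$$\kappa(u)=\tfrac12\bigl(\rho(u)+\rho(u-h)\bigr),\qquad d_\tau(u)=b(u/\tau)-b((u+h)/\tau).$$
By (14), $\kappa$ is integrable and $\int\kappa=-\nu/2$. The right side of (12) equals
$$\int_0^\infty b(u/\tau)\,\kappa(u)\,du+\frac12\int_0^1d_\tau\rho\,du+\frac12\int_1^\infty d_\tau\rho\,du .$$
By dominated convergence, the first term tends to $-\frac\nu2b(0)$ and the second tends to $0$. The third tends to $0$ because $\rho\in L^2(1,\infty)$ and, by (6) and dominated convergence,
$$\int_{\mathbb R}|d_\tau|^2\,du=2\pi\int_{\mathbb R}\tau\,|e^{ihx/\tau}-1|^2|\hat b(x)|^2\,dx\le2\pi\int_{\mathbb R}\min\Bigl(2h|x|,\frac{h^2x^2}\tau\Bigr)|\hat b(x)|^2\,dx\longrightarrow0 .$$
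∎

## 6. Proof of the Theorem

Put $a=e^b-1$, which lies in $L^1\cap L^\infty$. Since $A_\tau^k=U_\tau B(b^k)U_\tau^*$ for $k\ge1$, we have $e^{A_\tau}=I+U_\tau B(a)U_\tau^*$. Using $PU_\tau=U_\tau P_\tau$, we obtain
$$Q+Pe^{A_\tau}P=I+U_\tau B_\tau(a)U_\tau^*,\qquad PA_\tau P=U_\tau B_\tau(b)U_\tau^* .$$
Both truncations are trace class by Lemma 5, and $U_\tau$ is an isometry. The definition of $E$ therefore gives
$$\det\bigl(I+B_\tau(a)\bigr)=E(A_\tau)\,e^{\operatorname{tr}B_\tau(b)} .$$
By Lemmas 3 and 4 and identity (11), Lemma 1 applies along every sequence $\tau_n\to\infty$. Hence $E(A_\tau)\to E(C(b))$. Lemma 2 evaluates this nonzero limit, and Lemma 5 gives the asymptotics of the trace. This proves (1). ∎

## References

1. E. L. Basor, Distribution functions for random variables for ensembles of positive Hermitian matrices, *Comm. Math. Phys.* 188 (1997), 327–350.
2. E. L. Basor and T. Ehrhardt, Asymptotics of determinants of Bessel operators, *Comm. Math. Phys.* 234 (2003), 491–516; arXiv:math/0204304.
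3. J. Breuer and M. Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, *J. Amer. Math. Soc.* 30 (2017), 27–66; arXiv:1309.6224.
4. T. Ehrhardt, A new algebraic approach to the Szegő–Widom limit theorem, *Acta Math. Hungar.* 99 (2003), 233–261.
5. T. Ehrhardt, A generalization of Pincus' formula and Toeplitz operator determinants, *Arch. Math.* 80 (2003), 302–309.
6. S. M. Gorbunov, Rate of convergence in the central limit theorem for the determinantal point process with Bessel kernel, *Sb. Math.* 215 (2024), 1607–1632; arXiv:2403.16219.
7. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 5th ed., Academic Press, 1994.
8. I. Klich and R. Rajagopal, An elementary approach to the Szegő theorems, arXiv:2610.12724.
9. P. Otte, A Szegő limit theorem related to the Hilbert matrix, arXiv:2207.11029.
10. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
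11. E. C. Titchmarsh, *Introduction to the Theory of Fourier Integrals*, Oxford, 1937.
12. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.
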